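\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Short proofs of mean square bounds for the error term in the prime number theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $I(X)=\int_X^{2X}(\psi(x)-x)^2\,dx$. We prove, on the Riemann hypothesis, that $1/5000\le I(X)/X^2\le 4/5$ for $X\ge10^7$. This contains a theorem of Brent, Platt and Trudgian, whose proof uses several hundred thousand zeros of $\zeta(s)$. Ours uses four, and can be checked by hand. We also give a short proof, free of numerical work, that $I(X)/X^2$ does not converge.
\end{abstract}

\section{Introduction}

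Let $\Lambda$ be the von Mangoldt function, let $\psi(x)=\sum_{n\le x}\Lambda(n)$, and put
\[
I(X):=\int_X^{2X}(\psi(x)-x)^2\,dx.
\]
Cram\'er \cite{Cramer} proved that the Riemann hypothesis (RH) implies $I(X)\ll X^2$, and Pintz \cite{Pintz} stated that the implied constant may be taken to be $1$ for large $X$. In the other direction, the work of Stechkin and Popov \cite[Thms.\ 6--7]{SP} gives $I(X)\ge X^2/40\,000$ for large $X$.

The best constants that we know of are due to Brent, Platt and Trudgian \cite[Thm.\ 1]{BPT}, who showed on RH that
\begin{equation}\label{eq:BPT}
\frac1{5374}\le \frac{I(X)}{X^2}\le 0.8603
\end{equation}
for sufficiently large $X$. For the upper bound they evaluate a double sum over $4\cdot10^5$ zeros of $\zeta(s)$ in interval arithmetic. They control its tail by explicit estimates for the zero-counting function $N(T)$, which themselves rest on a computation to height about $10^8$. For the lower bound they sum over $721\,913$ zeros.

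Our purpose is to give a simple proof of \eqref{eq:BPT}. It yields slightly better constants and an explicit range.

\begin{theorem}\label{th:main}
Assume RH. For all $X\ge10^7$ we have
\[
\frac1{5000}\le \frac{I(X)}{X^2}\le\frac45.
\]
\end{theorem}

The proof needs no estimate for $N(T)$. All that it requires of individual zeros is the first four ordinates, to three decimal places. We have not tried to optimise the constants.

The same set-up gives a short proof of the second theorem of \cite{BPT}, which is established there by defining two further sums over zeros and proving that they differ.

\begin{theorem}\label{th:nolimit}
The ratio $I(X)/X^2$ does not tend to a finite limit as $X\to\infty$.
\end{theorem}

In \S\ref{sec:prelim} we recall some classical formulae and prove two lemmas. In \S\ref{sec:upper} we prove the upper bound. As in \cite[Thm.\ 13.5]{MV} and \cite{BPT}, we square the explicit formula, but we first replace the interval of integration by a two-sided exponential weight. The resulting kernel is $4/(4+(\gamma-\gamma')^2)$, familiar from Montgomery's work on pair correlation \cite{Mont}. Its row sums are values of the real part of $\xi'/\xi$, as in the classical method for counting zeros in short intervals \cite[Ch.\ 15]{Dav}, so Schur's test disposes of the double sum.

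In \S\ref{sec:lower} we prove the lower bound by integrating against a function that singles out the first zero. This strategy is due to Stechkin and Popov, and is also that of \cite{BPT}. The simplification lies in the choice of function, a sum of three powers (a modulated Hann window), and in estimating all the higher zeros at once by the known value of $\sum|\rho|^{-2}$. For completeness we also reprove the result of Stechkin and Popov that makes the lower bound unconditional for large $X$.

Theorem~\ref{th:nolimit} is proved in \S\ref{sec:nolimit}. We use the almost periodicity of the error term, for which see Kaczorowski and Ramar\'e \cite{KR}, and, like \cite{BPT}, Dirichlet's approximation theorem. These reduce the question to the range $1<x<3$.

Throughout, $\rho=\beta+i\gamma$ and $\rho'=\beta'+i\gamma'$ run over the nontrivial zeros of $\zeta(s)$, counted with multiplicity, and $\rho_n=\beta_n+i\gamma_n$ ($n\ge1$) is the $n$-th zero above the real axis. We write $\|\cdot\|$ for the norm of $L^2[1,2]$.

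\section{Preliminary results}\label{sec:prelim}

For $x>1$ put
\begin{equation}\label{eq:E}
E(x):=x-\psi(x)-\log2\pi-\tfrac12\log(1-x^{-2}).
\end{equation}
The explicit formula \cite[Thm.\ 12.5]{MV} states that
\begin{equation}\label{eq:explicit}
E(x)=\lim_{T\to\infty}\sum_{|\gamma|\le T}\frac{x^\rho}{\rho}
\end{equation}
if $x$ is not a prime power, the partial sums being uniformly bounded on compact subsets of $(1,\infty)$. For $X>1$ define
\[
f_X(y):=X^{-1/2}E(Xy)\qquad(1\le y\le2).
\]
Since $|E(x)+\psi(x)-x|\le\log2\pi$ for $x\ge2$, the triangle inequality gives
\begin{equation}\label{eq:compare}
\left|\frac{I(X)^{1/2}}{X}-\|f_X\|\right|\le\frac{\log2\pi}{X^{1/2}}<0.0006\qquad(X\ge10^7).
\end{equation}
It is therefore enough to bound $\|f_X\|$.

From now until the end of \S\ref{sec:lowerRH} we assume RH. The first four zeros are simple, with ordinates (see \cite[Ch.\ 6]{Edwards})
\begin{equation}\label{eq:zeros}
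\gamma_1=14.134\ldots,\quad \gamma_2=21.022\ldots,\quad \gamma_3=25.010\ldots,\quad \gamma_4=30.424\ldots.
\end{equation}
We use two standard consequences of the Hadamard product for $\xi(s)$; see \cite[Ch.\ 12]{Dav}. The first, in which $C_0$ is Euler's constant, is
\begin{equation}\label{eq:kappa}
\sum_\rho\frac1{|\rho|^2}=2+C_0-\log4\pi<0.0462.
\end{equation}
The second is that, for $\Re z>\frac12$ and $s=z+\frac12$,
\begin{equation}\label{eq:P}
P(z):=\sum_\rho\Re\frac1{z-i\gamma}
=\Re\left(\frac1{s-1}-\frac{\log\pi}2+\frac12\frac{\Gamma'}{\Gamma}\Big(\frac s2+1\Big)+\frac{\zeta'}{\zeta}(s)\right).
\end{equation}

\begin{lemma}\label{lem:P}
If $\Re z\ge2$ and $|z|\ge14$, then $P(z)\le\frac12\log(|z|/2)$.
\end{lemma}

\begin{proof}
For $\Re w>0$, Binet's formula \cite[\S12.31]{WW} reads
\[
\frac{\Gamma'}{\Gamma}(w+1)-\log w=\int_0^\infty\Big(\frac1t-\frac1{e^t-1}\Big)e^{-wt}\,dt.
\]
The bracket decreases from $\frac12$ to $0$, so one integration by parts shows that the integral has modulus at most $1/|w|$. Also, since $\Re s\ge\frac52$,
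\[
\Big|\frac{\zeta'}{\zeta}(s)\Big|\le\sum_{n\le4}\frac{\Lambda(n)}{n^{5/2}}+\int_4^\infty\frac{\log x}{x^{5/2}}\,dx<0.215+0.172<0.39.
\]
We insert these bounds in \eqref{eq:P}, with $w=s/2$. As $|s-1|\ge13.5$, $|s|\ge14$ and $\log|s|\le\log|z|+\frac1{28}$, we obtain
\[
P(z)-\frac12\log\frac{|z|}2\le\frac1{13.5}+\frac1{14}+\frac1{56}+0.39-\frac{\log\pi}2<0.56-0.57<0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sum}
Let $a_\rho:=2|\rho|^{-2}\log(1+\gamma^2/4)$. Then $\sum_\rho a_\rho<0.781$.
\end{lemma}

\begin{proof}
For real $t\ge14$ we have $P(t)=\sum_\rho t/(t^2+\gamma^2)$. Hence, by Lemma~\ref{lem:P},
\[
\sum_\rho\frac{\log(1+\gamma^2/14^2)}{\gamma^2}
=\sum_\rho\int_{14}^\infty\frac{2\,dt}{t(t^2+\gamma^2)}
\le\int_{14}^\infty\frac{\log(t/2)}{t^2}\,dt=\frac{1+\log7}{14}.
\]
Since $1+\gamma^2/4\le49(1+\gamma^2/14^2)$, this and \eqref{eq:kappa} give
\[
\sum_\rho a_\rho\le 2\cdot0.0462\log49+\frac{1+\log7}{7}<0.360+0.421.\qedhere
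\]
\end{proof}

\section{Upper bound on $I(X)$}\label{sec:upper}

\begin{lemma}\label{lem:schur}
For every finite set $S$ of zeros and every $X>1$,
\[
\Big\|\sum_{\rho\in S}\frac{X^{i\gamma}y^\rho}{\rho}\Big\|^2\le\sum_{\rho\in S}a_\rho.
\]
\end{lemma}

\begin{proof}
Put $y=2e^u$ and $c_\rho=(2X)^{i\gamma}/\rho$. The left side becomes
\begin{align*}
4\int_{-\log2}^0e^{2u}\Big|\sum_{\rho\in S}c_\rho e^{i\gamma u}\Big|^2du
&\le4\int_{-\infty}^\infty e^{-2|u|}\Big|\sum_{\rho\in S}c_\rho e^{i\gamma u}\Big|^2du\\
&=\sum_{\rho,\rho'\in S}\frac{16\,c_\rho\overline{c_{\rho'}}}{4+(\gamma-\gamma')^2}.
\end{align*}
By symmetry and the inequality $|c_\rho c_{\rho'}|\le\frac12(|c_\rho|^2+|c_{\rho'}|^2)$, this is at most
\[
\sum_{\rho\in S}\frac1{|\rho|^2}\sum_{\rho'}\frac{16}{4+(\gamma-\gamma')^2}
=\sum_{\rho\in S}\frac{8P(2+i\gamma)}{|\rho|^2}.
\]
As $|\gamma|>14$, Lemma~\ref{lem:P} gives $8P(2+i\gamma)\le2\log(1+\gamma^2/4)$.
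\end{proof}

\begin{corollary}\label{cor:series}
We have
\begin{equation}\label{eq:series}
f_X(y)=\sum_\rho\frac{X^{i\gamma}y^\rho}{\rho},
\end{equation}
where the series converges in $L^2[1,2]$, uniformly for $X>1$. Moreover, $\|f_X\|^2<0.781$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:sum} and~\ref{lem:schur}, the partial sums over $|\gamma|\le T$ are uniformly Cauchy, and their squared norms are at most $\sum_\rho a_\rho<0.781$. By \eqref{eq:explicit} they tend to $f_X$ almost everywhere.
\end{proof}

Thus $\|f_X\|<0.884$, and \eqref{eq:compare} gives $I(X)/X^2<0.8846^2<4/5$ for $X\ge10^7$. This is the upper bound in Theorem~\ref{th:main}.

\section{Lower bound on $I(X)$}\label{sec:lower}

\subsection{The bound on RH}\label{sec:lowerRH}

Let $b=2\pi/\log2=9.0647\ldots$, so that $2^{ib}=1$, and define
\[
\phi(y):=y^{-3/2}(1-y^{-ib})^2,\qquad g(v):=\left|\frac{\sin\pi v}{(v-1)(v-2)}\right|.
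\]
The reason for this choice is that $\gamma_1/b$ lies close to the peak of $g$ at $3/2$.

\begin{lemma}\label{lem:phi}
We have $\|\phi\|<3/2$ and, for every zero $\rho$,
\[
\Big|\int_1^2y^\rho\phi(y)\,dy\Big|=\frac{4g(\gamma/b)}{|\gamma|}.
\]
\end{lemma}

\begin{proof}
We have $|\phi(y)|^2=y^{-3}\Re(6-8y^{ib}+2y^{2ib})$, and $\int_1^2y^{-3+imb}\,dy=\frac34(2-imb)^{-1}$ for integers $m$. Therefore
\[
\|\phi\|^2=\frac94-\frac{12}{4+b^2}+\frac3{4+4b^2}<\frac94.
\]
Next, $\gamma\notin\{0,b,2b\}$ by \eqref{eq:zeros}, and
\begin{align*}
\int_1^2y^\rho\phi(y)\,dy
&=\frac{2^{i\gamma}-1}{i}\Big(\frac1\gamma-\frac2{\gamma-b}+\frac1{\gamma-2b}\Big)\\
&=\frac{2^{i\gamma}-1}{i\gamma}\cdot\frac{2b^2}{(\gamma-b)(\gamma-2b)}.
\end{align*}
Finally, $|2^{i\gamma}-1|=2|\sin(\pi\gamma/b)|$.
\end{proof}

Give each zero the weight $w_\rho:=1/|\gamma\rho|$. The next lemma says that the first zero outweighs all the others together.

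\begin{lemma}\label{lem:delta}
We have
\[
\delta:=w_{\rho_1}g(\gamma_1/b)-\sum_{\rho\ne\rho_1}w_\rho\,g(\gamma/b)>0.0056.
\]
\end{lemma}

\begin{proof}
We divide the zeros into five classes.
\[
\begin{array}{c|c|c|c}
\text{class}&v=\gamma/b&g(v)&\text{total weight}\\ \hline
\rho_1&1.559\ldots&>3.9&>0.005\\
\rho_2&2.319\ldots&<2.4&<0.0023\\
\rho_3&2.759\ldots&<0.75&<0.0016\\
\gamma\ge\gamma_4&>3.356&<0.32&<0.0144\\
\gamma<0&<-1.559&<0.11&<0.0232
\end{array}
\]
The values of $v$ come from \eqref{eq:zeros}. In the first row $|(v-1)(v-2)|\le\frac14$ and $|\sin\pi v|>\cos(0.06\pi)>0.98$. In the other rows we use only $g(v)\le1/((v-1)(v-2))$, a bound which decreases as $v$ moves away from $[1,2]$.

As for the weights, $w_\rho<1.001/|\rho|^2$ because $|\gamma|>14$. So by \eqref{eq:kappa} the zeros on either side of the real axis have total weight less than $0.0232$. The first three zeros have weights $0.00500\ldots$, $0.00226\ldots$ and $0.00159\ldots$, which leaves less than $0.0144$ for those with $\gamma\ge\gamma_4$. This justifies the table, and it follows that
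\[
\delta>0.0195-0.00552-0.0012-0.00461-0.00256>0.0056.\qedhere
\]
\end{proof}

Now multiply \eqref{eq:series} by $\phi$ and integrate term by term. By Cauchy--Schwarz and Lemma~\ref{lem:phi},
\[
\frac32\|f_X\|\ge\Big|\sum_\rho\frac{X^{i\gamma}}{\rho}\int_1^2y^\rho\phi(y)\,dy\Big|\ge4\delta.
\]
Hence $\|f_X\|>0.0149$ by Lemma~\ref{lem:delta}, and \eqref{eq:compare} gives $I(X)/X^2>0.0143^2>1/5000$ for $X\ge10^7$. The proof of Theorem~\ref{th:main} is complete.

\subsection{Removing RH}

For sufficiently large $X$ the lower bound holds unconditionally. As in \cite{BPT}, this follows from the next result, which is a consequence of \cite[Thm.\ 7]{SP}. It is not needed for Theorems~\ref{th:main} and~\ref{th:nolimit}. We include a proof for completeness, without any claim to novelty.

\begin{lemma}[Stechkin--Popov]
If RH is false, then $I(X)/X^2\to\infty$.
\end{lemma}

\begin{proof}
Fix a zero $\rho_0=\beta_0+i\gamma_0$ and a number $\sigma$ with $\frac12<\sigma<\beta_0$. Let $Z$ be the set of distinct zeros $\rho\ne\rho_0$ with $\beta>\sigma$. By Carlson's theorem \cite[Ch.\ IX]{Titch}, only $O(T^{4\sigma(1-\sigma)+\varepsilon})$ of these have $|\gamma|\le T$, so $\sum_{\rho\in Z}1/|\gamma|$ converges. We may thus list all but finitely many elements of $Z$ as $s_j=\sigma_j+it_j$ ($j=1,2,\ldots$) in such a way that the numbers $h_j:=\pi/|t_j-\gamma_0|$ have sum less than $\frac12\log2$.

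We construct functions $\phi_j$, with transforms $\Phi_j(s):=\int\phi_j(u)e^{su}\,du$, that remove these zeros one at a time. Distinct exponentials are linearly independent on any interval. So there is a smooth $\phi_0$, supported in $(0,\frac12\log2)$, such that $\Phi_0(\rho_0)=1$ and $\Phi_0$ vanishes at the unlisted elements of $Z$. For $j\ge1$ put
\[
\phi_j(u):=\frac{\phi_{j-1}(u)-e^{-h_js_j}\phi_{j-1}(u-h_j)}{1+e^{h_j(\beta_0-\sigma_j)}}.
\]
Then $\phi_j$ is supported in $(0,\log2)$, we have $\max|\phi_j|\le\max|\phi_0|$, and
\[
\Phi_j(s)=\Phi_{j-1}(s)\,\frac{1-e^{h_j(s-s_j)}}{1+e^{h_j(\beta_0-\sigma_j)}}.
\]
The last factor equals $1$ at $\rho_0$, vanishes at $s_j$, and has modulus at most $e^{h_j}$ for $\Re s\le1$. In particular $|\Phi_j(\rho)|\le\sqrt2\,|\Phi_0(\rho)|\ll1/|\rho|$, uniformly in $j$. By \eqref{eq:explicit} and bounded convergence,
\[
\int_0^{\log2}E(Xe^u)\phi_j(u)\,du=\sum_\rho\frac{X^\rho\,\Phi_j(\rho)}{\rho}.
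\]
Fix $X$ and let $j\to\infty$, or take the last $j$ if the list is finite. The contribution of $Z$ disappears by dominated convergence, and that of the zeros with $\beta\le\sigma$ is $O(X^\sigma)$. Hence
\[
\max|\phi_0|\int_0^{\log2}|E(Xe^u)|\,du\ge\frac{X^{\beta_0}}{|\rho_0|}-O(X^\sigma).
\]
By Cauchy--Schwarz, $\|f_X\|\gg X^{\beta_0-1/2}$ for large $X$. The lemma follows from \eqref{eq:compare}, which does not depend on RH.
\end{proof}

\section{Non-convergence of $I(X)/X^2$}\label{sec:nolimit}

We now prove Theorem~\ref{th:nolimit}. Suppose that $I(X)/X^2\to c<\infty$. Applying Cauchy--Schwarz on dyadic intervals, we see that the integral in
\[
-\frac{\zeta'(s)}{s\zeta(s)}-\frac1{s-1}=\int_1^\infty\frac{\psi(x)-x}{x^{s+1}}\,dx\qquad(\Re s>1)
\]
is holomorphic for $\Re s>\frac12$. So RH holds, and Corollary~\ref{cor:series} applies.

By Dirichlet's approximation theorem \cite[\S8.2]{Titch}, for each integer $j\ge1$ there is a $Y_j\ge j$ such that $|Y_j^{i\gamma}-1|<1/j$ for all zeros with $|\gamma|\le j$. Fix $X>1$. Since \eqref{eq:series} converges uniformly, $f_{XY_j}\to f_X$ in $L^2[1,2]$. But $\|f_{XY_j}\|^2\to c$ by \eqref{eq:compare}. Hence $\|f_X\|^2=c$, that is,
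\[
\int_X^{2X}E(x)^2\,dx=cX^2\qquad\text{for every }X>1.
\]
The function $E$ is continuous on $(1,2)$ and on $(2,3)$, so we may differentiate to get
\[
E(X)^2=2E(2X)^2-2cX\qquad(1<X<\tfrac32).
\]
Let $X\to1^+$. By \eqref{eq:E} the right side remains bounded, while the left side tends to infinity because of the term $\log(1-X^{-2})$. This contradiction proves Theorem~\ref{th:nolimit}.

\end{document}
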